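\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rand}{\operatorname{rand}}
\newcommand{\re}{\operatorname{Re}}

\title[]{A short proof that the binomial random graph is a bad inducer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a graph on at least three vertices and let $p\in(0,1)$. Jain, Michelen and Wei proved that $G(n,p)$ does not asymptotically maximize the induced $F$-density among graphs of edge density $p$, and that the constant graphon is not even a local maximizer.

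We give a short, self-contained proof of both statements. It uses one explicit balanced perturbation, whose analysis needs only the orthogonality of roots of unity. The proof also gives an explicit lower bound on the gain over the random graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a labeled graph on the vertex set $[m]$, with edge set $E$ and set of non-edges $\Ebar:=\binom{[m]}{2}\setminus E$. The \emph{induced $F$-density} $\rho(F,G)$ of a graph $G$ is the probability that a uniformly random injection $[m]\to V(G)$ sends every pair in $E$ to an edge and every pair in $\Ebar$ to a non-edge. The \emph{edge density} of $G$ is $\rho(G):=\rho(K_2,G)$. For $p\in[0,1]$, set
\[
I(F,p):=\sup\bigl\{y:\ \text{there are graphs $G_N$ with } |V(G_N)|\to\infty,\ \rho(G_N)\to p,\ \rho(F,G_N)\to y\bigr\}.
\]
Maximizing over $p$ recovers the inducibility of Pippenger and Golumbic \cite{PG}. The binomial random graph shows that $I(F,p)$ is at least
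\[
\rand(F,p):=p^{|E|}(1-p)^{|\Ebar|}.
\]

Even-Zohar and Linial \cite{EL} suggested studying the role of random constructions in inducibility, and Liu, Mubayi and Reiher \cite[Problem~1.6]{LMR} asked whether $I(F,p)$ can equal $\rand(F,p)$ for some $p\in(0,1)$. Equality is trivial when $m\le2$. Jain, Michelen and Wei \cite{JMW} showed that it holds in no other case.

\begin{theorem}[Jain, Michelen and Wei]\label{thm:main}
If $F$ has $m\ge3$ vertices and $p\in(0,1)$, then
\[
I(F,p)>\rand(F,p).
\]
\end{theorem}

By contrast, Basit, Granet, Horsley, K\"undgen and Staden \cite{BGHKS} found a positive linear combination of induced densities that the random graph does maximize, for a whole interval of edge densities.

The purpose of this note is to give a simpler proof of \cref{thm:main} and of its local strengthening from \cite{JMW}, which is phrased in terms of graphons. A \emph{kernel} is a bounded measurable function $W:[0,1]^2\to\mathbb{R}$ with $W(x,y)=W(y,x)$. It is a \emph{graphon} if its values lie in $[0,1]$, and it is \emph{balanced} if $\int_0^1W(x,y)\,dy=0$ for almost every $x$. With $x_1,\dots,x_m$ independent and uniform in $[0,1]$, put $\rho(W):=\Ex\,W(x_1,x_2)$ and
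\begin{equation}\label{eq:density}
\rho_F(W):=\Ex\prod_{ij\in E}W(x_i,x_j)\prod_{ij\in\Ebar}\bigl(1-W(x_i,x_j)\bigr).
\end{equation}
The constant graphon $W_p\equiv p$ has $\rho_F(W_p)=\rand(F,p)$. We pass from graphons to graphs by the usual sampling argument (see \cite{LS}).

\begin{fact}\label{fact:sampling}
Every graphon $W$ with $\rho(W)=p$ satisfies $I(F,p)\ge\rho_F(W)$.
\end{fact}

\begin{proof}
Choose $x_1,\dots,x_N\in[0,1]$ independently and uniformly, and form $G_N$ on $[N]$ by joining each pair $ij$ independently with probability $W(x_i,x_j)$. Then $\rho(G_N)$ and $\rho(F,G_N)$ have means $p$ and $\rho_F(W)$. Both have variance $O(1/N)$, because disjoint vertex sets span independent subgraphs. Chebyshev's inequality now gives the required sequence of graphs.
\end{proof}

We prove the local theorem of \cite{JMW} in the following quantitative form.

\begin{theorem}\label{thm:local}
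Let $F$ have $m\ge3$ vertices, let $p\in(0,1)$, and let $0<\delta\le\min\{p,1-p\}$. There is a kernel $\Delta:[0,1]^2\to[-\delta,\delta]$ such that
\begin{itemize}
\item $\Delta$ is balanced, so that $W_p+\Delta$ is a graphon of edge density $p$;
\item $\rho_F(W_p+\Delta)\ge\rand(F,p)+\frac14(\delta/2)^{m(m-1)}$.
\end{itemize}
\end{theorem}

\Cref{thm:main} follows by applying \cref{fact:sampling} to $W_p+\Delta$.

\subsection{Overview of the proof}
We share our starting point with \cite{JMW}. When $\rho_F(W_p+\Delta)$ is expanded in $\Delta$, the term that uses $\Delta$ on every pair of $[m]$ has coefficient $(-1)^{|\Ebar|}$, whatever $F$ and $p$ are. It is enough to make this term positive and dominant. Scaling down a fixed kernel does not always work: it is shown in \cite{JMW} that for $F=C_5$ and $p=1/2$, the constant graphon is a local maximum along every density-preserving line.

The proof in \cite{JMW} builds kernels that favor cliques out of quadratic forms over finite fields. For cliques of even order, it cites a construction in characteristic two due to Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST}. For odd order $r\ge5$, it works modulo a prime divisor of $r-2$, diagonalizes a family of quadratic forms, analyzes those of rank one, and evaluates Gauss sums in two congruence classes. The dominant clique need not be $K_m$. The final perturbation therefore combines a rescaled high tensor power, which singles out one clique, with a kernel that balances and a kernel that corrects the sign. (Cs\'oka, Hubai and Lov\'asz \cite{CHL} had earlier used tensor powers to make $K_4$ dominate $C_4$ in a related local problem.)

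We replace all of this by one formula. Let $\omega$ be a primitive $n$th root of unity. A point is a triple $x=(a,b,z)$ with $a,b\in\Z/n\Z$ and $z^{m-1}=\omega^{ab}$, and
\[
\Delta(x,x')=\delta\,\re\bigl(\theta\,zz'\,\omega^{ab'+a'b}\bigr)
\]
for a constant $\theta$ of modulus one. Each vertex of $K_m$ has degree $m-1$, so the product of $zz'\omega^{ab'+a'b}$ over all its edges collapses to $\omega^{(\sum a_i)(\sum b_i)}$, which has mean $1/n$. This product and its conjugate are the main terms of the expansion. Averaging over a single vertex shows that every other nontrivial term is $O(1/n^2)$. The choice of $\theta$ sets the sign.

The idea of a quadratic phase that collapses on a clique comes from \cite{JST,JMW}. Taking its real part and expanding over signs is also done in \cite{JMW}, and our factor $zz'$ is a complex relative of the rank-one balancing kernel used there. The new step is to let $z$ be a random $(m-1)$th root of the quadratic phase. This balances the kernel and isolates $K_m$ at the same time, for every $m\ge3$ and every modulus $n$.

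\subsection{Organization of the paper}
In \cref{sec:main} we state the three properties of the construction that we need (\cref{prop:key}) and deduce \cref{thm:local}. We verify these properties in \cref{sec:key}.

\section{Proof of \texorpdfstring{\cref{thm:local}}{Theorem 1.3}}\label{sec:main}

A \emph{pattern} is a map $\sigma:\binom{[m]}{2}\to\{-1,0,1\}$, written $ij\mapsto\sigma_{ij}$. The three constant patterns are denoted by $\mathbf{0}$, $\mathbf{1}$ and $-\mathbf{1}$. Given a finite set $\Omega$ and a symmetric function $\chi:\Omega^2\to\{w\in\C:|w|=1\}$, define
\[
T(\sigma):=\Ex\prod_{i<j}\chi(x_i,x_j)^{\sigma_{ij}},
\]
where $x_1,\dots,x_m$ are independent and uniform in $\Omega$. In particular, $T(\mathbf{0})=1$.

\begin{proposition}\label{prop:key}
For all integers $m\ge3$ and $n\ge1$, there are $\Omega$ and $\chi$ as above such that
\begin{enumerate}
\item $\sum_{x'\in\Omega}\chi(x,x')=0$ for every $x\in\Omega$;
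\item $T(\mathbf{1})=T(-\mathbf{1})=1/n$;
\item $|T(\sigma)|\le1/n^2$ for every non-constant pattern $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \cref{thm:local}]
Put $M:=\binom m2$, $\eps:=\delta/2$ and $n:=\lceil\eps^{-M}\rceil$, and choose $\theta\in\C$ with $\theta^M=(-1)^{|\Ebar|}$. Take $\Omega$ and $\chi$ from \cref{prop:key}, and define
\[
\Delta:=\delta\,\re(\theta\chi)=\eps\theta\chi+\eps\theta^{-1}\chi^{-1}.
\]
We regard $\Delta$ as a kernel by splitting $[0,1]$ into equal intervals indexed by $\Omega$. Then $|\Delta|\le\delta$, and $\Delta$ is balanced by \cref{prop:key}(1).

For $W=W_p+\Delta$, the factor of the pair $ij$ in \eqref{eq:density} is $\sum_{s=-1}^{1}c_{ij}(s)\chi(x_i,x_j)^s$, where
\[
\bigl(c_{ij}(0),\,c_{ij}(\pm1)\bigr)=
\begin{cases}
(p,\ \eps\theta^{\pm1}) & \text{if } ij\in E,\\
(1-p,\ -\eps\theta^{\pm1}) & \text{if } ij\in\Ebar.
\end{cases}
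\]
Multiplying out gives
\[
\rho_F(W_p+\Delta)=\sum_\sigma c(\sigma)T(\sigma),\qquad c(\sigma):=\prod_{i<j}c_{ij}(\sigma_{ij}).
\]
Here $c(\mathbf{0})=\rand(F,p)$ and $c(\pm\mathbf{1})=(-1)^{|\Ebar|}\theta^{\pm M}\eps^M=\eps^M$. Also $\sum_\sigma|c(\sigma)|\le1$, since $\sum_s|c_{ij}(s)|\le\max\{p,1-p\}+\delta\le1$ for each pair. Parts (2) and (3) of \cref{prop:key} therefore give
\[
\rho_F(W_p+\Delta)-\rand(F,p)\ \ge\ \frac{2\eps^M}{n}-\frac1{n^2}\ \ge\ \frac1{n^2}\ \ge\ \frac{\eps^{2M}}{4},
\]
where the last two steps use $\eps^{-M}\le n\le2\eps^{-M}$. This is the claimed bound.
\end{proof}

\begin{remark*}
Choosing $\theta^M=-(-1)^{|\Ebar|}$ instead lowers $\rho_F$ by at least $\eps^{2M}/4$, so $W_p$ is not a local minimizer either. Note also that $n$ grows as $\delta\to0$. The perturbations thus do not lie on one line, in keeping with the example of $C_5$.
\end{remark*}

\section{Proof of \texorpdfstring{\cref{prop:key}}{Proposition 2.1}}\label{sec:key}

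Let $\omega\in\C$ be a primitive $n$th root of unity, and define
\[
\Omega:=\bigl\{(a,b,z):\ a,b\in\Z/n\Z,\ z\in\C,\ z^{m-1}=\omega^{ab}\bigr\},\qquad
\chi\bigl((a,b,z),(a',b',z')\bigr):=zz'\,\omega^{ab'+a'b}.
\]
The function $\chi$ is symmetric and has modulus one. For a uniformly random point $(a,b,z)$ of $\Omega$, the pair $(a,b)$ is uniform in $(\Z/n\Z)^2$, and given this pair, $z$ is uniform among the $m-1$ roots of $z^{m-1}=\omega^{ab}$. Summing a geometric series gives the only two identities we need:
\begin{align}
\Ex\bigl[z^d\bigm| a,b\bigr]&=0 &&\text{for integers $d$ with } 0<|d|<m-1,\label{eq:z}\\
\Ex\,\omega^{at}=\Ex\,\omega^{bt}&=1_{\{t=0\}} &&\text{for } t\in\Z/n\Z.\label{eq:a}
\end{align}

\begin{proof}[Proof of \cref{prop:key}]
For (1), average over $z'$ and apply \eqref{eq:z} with $d=1$. This is allowed because $m\ge3$.

For (2), write $x_i=(a_i,b_i,z_i)$. Since $z_i^{m-1}=\omega^{a_ib_i}$,
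\[
\prod_{i<j}\chi(x_i,x_j)=\prod_i z_i^{m-1}\prod_{i\ne j}\omega^{a_ib_j}=\omega^{(a_1+\dots+a_m)(b_1+\dots+b_m)}.
\]
The two sums in the exponent are independent and uniform in $\Z/n\Z$. By \eqref{eq:a}, $T(\mathbf{1})$ is the probability that the second sum is zero, which is $1/n$. Conjugating gives $T(-\mathbf{1})=1/n$.

For (3), let $\sigma$ be non-constant. There is a vertex $i$ for which the $m-1$ values $\sigma_{ij}$, $j\ne i$, are not all equal, since otherwise any two intersecting pairs, and hence all pairs, would receive the same value. Put
\[
d:=\sum_{j\ne i}\sigma_{ij},\qquad A:=\sum_{j\ne i}\sigma_{ij}a_j,\qquad B:=\sum_{j\ne i}\sigma_{ij}b_j.
\]
By the choice of $i$, we have $|d|<m-1$, and $\sigma_{ij}=\pm1$ for some $j$. The latter makes $(A,B)$ uniform in $(\Z/n\Z)^2$. The product defining $T(\sigma)$ equals $z_i^d\,\omega^{a_iB+b_iA}$ times a factor of modulus one that does not depend on $x_i$. Averaging over $x_i$ first, we get
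\[
|T(\sigma)|\le\Ex_{(x_j)_{j\ne i}}\Bigl|\Ex_{x_i}\,z_i^d\,\omega^{a_iB+b_iA}\Bigr|.
\]
If $d\ne0$, the inner average vanishes by \eqref{eq:z}. If $d=0$, it equals $1_{\{A=B=0\}}$ by \eqref{eq:a}, and this indicator has mean $1/n^2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGHKS}
A.~Basit, B.~Granet, D.~Horsley, A.~K\"undgen, and K.~Staden.
The semi-inducibility problem.
arXiv:2501.09842, 2025.

\bibitem{CHL}
E.~Cs\'oka, T.~Hubai, and L.~Lov\'asz.
Locally common graphs.
arXiv:1912.02926, 2019.

\bibitem{EL}
C.~Even-Zohar and N.~Linial.
A note on the inducibility of 4-vertex graphs.
\emph{Graphs Combin.}, 31(5):1367--1380, 2015.

\bibitem{JST}
C.~Jagger, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, and A.~Thomason.
Multiplicities of subgraphs.
\emph{Combinatorica}, 16(1):123--141, 1996.

\bibitem{JMW}
V.~Jain, M.~Michelen, and F.~Wei.
The binomial random graph is a bad inducer.
\emph{Random Structures Algorithms}, 68:e70067, 2026.
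Our description of the proof follows arXiv:2306.13014.

\bibitem{LMR}
X.~Liu, D.~Mubayi, and C.~Reiher.
The feasible region of induced graphs.
\emph{J. Combin. Theory Ser. B}, 158:105--135, 2023.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy.
Limits of dense graph sequences.
\emph{J. Combin. Theory Ser. B}, 96(6):933--957, 2006.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19(3):189--203, 1975.

\end{thebibliography}

\end{document}
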